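\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bd}{\partial}
\newcommand{\CO}{\mathcal{CO}}
\newcommand{\BS}{\mathcal{BS}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{From relative area to the Borman-Sheridan class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tonkonog's theorem that one class in the symplectic cohomology of a Liouville domain, embedded in a closed monotone manifold away from a Donaldson divisor, computes the Landau-Ginzburg potentials of all monotone Lagrangians which are exact in the domain. The analysis of broken curves is reduced to a single energy inequality, applied at two contact hypersurfaces. The divisor enters only as a smooth cycle, so we also obtain a version of the theorem without a divisor.
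\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
Let $L$ be a monotone Lagrangian submanifold of a closed symplectic manifold $X$. If $L$ is exact in a Liouville domain $M\subset X$, then every holomorphic disk counted by its Landau-Ginzburg potential $W_L$ leaves $M$. Tonkonog \cite{To} proved that the Floer theory of $M$ can nevertheless recover this count. When $M$ avoids a Donaldson divisor $\Sigma$ of degree $d$ and satisfies a grading condition, one has
$$
\CO_L(\BS)=d\cdot W_L
$$
for a class $\BS\in SH^0(M)$ which is the same for all $L$. In mirror terms, the potentials of different Lagrangians in $M$ are restrictions of one function. The wall-crossing formula is among the consequences.

The proof in \cite{To} stretches each disk until it breaks, along a Hamiltonian orbit, into a half-cylinder and a cap. The difficulty is to show that the orbit and the half-cylinder lie in $M$. This is done there by excluding three types of orbits in turn. The argument uses almost complex structures preserving $\Sigma$, a normal form near $\Sigma$, positivity of intersections for Floer solutions, an estimate of Seidel at orbits in $\Sigma$, a study of components contained in $\Sigma$, an asymptotic lemma of Bourgeois and Oancea, the no-escape lemma and the maximum principle.

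We keep the stretching, and replace everything on this list by one inequality, Lemma~\ref{lem:energy}, whose proof is an application of Stokes' theorem. Apart from it we use only the standard foundations of Floer theory.

\subsection{Main results}
Let $(X,\omega)$ be a closed monotone symplectic manifold of dimension $2n$, scaled so that $[\omega]=c_1(X)$ in $H^2(X;\R)$. Lagrangians are closed, connected, oriented and spin, and $L$ is monotone if $\mu=2\omega$ on $H_2(X,L)$. For a $\C^*$-local system $\rho$ on $L$ we write $\LL=(L,\rho)$. The number $W_L(\rho)$ is the signed count of unparametrised holomorphic disks of Maslov index~2 whose boundary passes through a point $p\in L$, each weighted by the holonomy of $\rho$ around its boundary. It is independent of the generic almost complex structure and invariant under Hamiltonian isotopies.

A Donaldson hypersurface $\Sigma$ of degree $d$ is a symplectic hypersurface cut out transversely by a section $\sigma$ of $K_X^{-d}$. Its complement has a natural Liouville form, recalled in Subsection~\ref{ss:area}. A Liouville subdomain $M\subset X\setminus\Sigma$ is \emph{grading-compatible} if $K_M$ has a trivialisation $\zeta$ with $\zeta^{-d}=\sigma|_M$. In that case $c_1(M)=0$, and we grade $SH^*(M)$ using $\zeta$, with the unit in degree zero.

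\begin{theorem}[{\cite[Theorem~1.1]{To}}]
\label{th:main}
Let $\Sigma\subset X$ be a Donaldson hypersurface of degree $d$, and $M\subset X\setminus\Sigma$ a grading-compatible Liouville subdomain. There is a class $\BS\in SH^0(M)$, depending only on $M$ and its Liouville embedding into $X\setminus\Sigma$, such that
$$
\CO(\BS)=d\cdot W_L(\rho)\cdot 1_L\ \in\ HF^0_M(\LL,\LL)
$$
for every Lagrangian $L\subset M$ which is monotone in $X$ and exact in $X\setminus\Sigma$, and every local system $\rho$ on $L$.
\end{theorem}

Our proof never uses that $\Sigma$ is symplectic. It therefore gives the next statement as well, in which $c_1(u,\zeta)$ denotes the relative Chern number.

\begin{theorem}
\label{th:nodiv}
Let $(M,\theta)$ be a Liouville domain embedded in $X$ in codimension zero, with $d\theta=\omega|_M$. Suppose $K_M$ has a trivialisation $\zeta$ such that
$$
\textstyle\int_u\omega-\int_{\bd u}\theta=c_1(u,\zeta)\quad\text{for all }u\in H_2(X,M;\Z).
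$$
Then there is a class in $SH^0(M)$ whose closed-open image is $W_L(\rho)\cdot 1_L$ for every exact $L\subset M$ which is monotone in $X$, and every $\rho$.
\end{theorem}

\begin{remark}
The paper \cite{To} also treats higher disk potentials. They are defined by tangency conditions, for which $\Sigma$ has to be almost complex, and we do not consider them here.
\end{remark}

\subsection{Proof idea}
As in \cite{To}, the class $\BS$ counts caps which meet $\Sigma$ at a marked point and have intersection number $d$ with it. We read the second condition as saying that the \emph{relative area} $\int\omega-\int_\bd\theta$ equals~1. Grading-compatibility makes all relative areas integers.

Normalise the Liouville coordinate so that $M=\{r\le 2\}$, and put $M_1=\{r\le 1\}$. We use a Hamiltonian which has slope $a\ge 1$ at $r=1$, is concave for $1\le r\le 2$, and is almost constant outside $M$. Stokes' theorem, applied to the part of a curve beyond $r=1$ or beyond $r=2$, gives the following. Relative areas are non-negative. A curve of relative area zero with output in $M_1$, or in $M$, stays in that domain. Finally, to get from an orbit outside $M$ to an output in $M_1$ takes relative area more than $a$.

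Now let a disk of area~1 break. By the last fact, the output of the cap lies in $M$. The cap also reaches $\Sigma$, so it takes up the whole unit of area. The remaining pieces have relative area zero and therefore lie in $M_1$, where they compute the closed-open map.

\subsection*{Structure of the paper}
Section~\ref{sec:prep} fixes conventions and describes the Hamiltonians. Section~\ref{sec:proof} proves the energy inequality, constructs $\BS$ and proves both theorems.

\subsection*{Related work}
The class is named after work of Borman and Sheridan, and its definition by a count of caps appears in Seidel \cite[Section~8]{Se16} and in \cite{To}. From \cite{To} we also take the use of S-shaped Hamiltonians and the stretching of disks. The caps are those of Piunikhin, Salamon and Schwarz \cite{PSS}; for the half-cylinders see Albers \cite{Al}. Marking an intersection point of a disk with $\Sigma$ is the argument of Auroux, Kontsevich and Seidel \cite[Section~6]{Au}.

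The boundary computation in Lemma~\ref{lem:energy} is the integrated maximum principle of Abouzaid and Seidel \cite[Lemma~7.2]{AS}; see also \cite{Ri} and \cite[Lemma~2.2]{CO}. Borman, Sheridan and Varolgunes \cite{BSV} used that principle in place of positivity of intersections, for trajectories in a divisor compactification. Sun \cite{Su} and Groman \cite{Gr} filter the Floer complex of an S-shaped Hamiltonian by relative area. Groman's work is the closest to ours in technique. He places a barrier of small slope at the boundary of the domain, and recovers its intrinsic symplectic cohomology at relative area zero. Parts (a) and (b) of Corollary~\ref{cor:area} are versions of these known results. Our contribution is to observe that the same inequality, with the actions of the outer asymptotics retained, gives part~(c), and that the three parts suffice to control all degenerations at relative area one.

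For the full complement of a normal crossings divisor, Borman, El~Alami and Sheridan \cite{BES} construct a Maurer-Cartan element in symplectic cochains, and Rabah \cite{Ra} relates its closed-open image to the relative Fukaya category. In that setting these results go well beyond the potential, and they require $L_\infty$ structures.

\section{Preparations}
\label{sec:prep}

\subsection{Relative area}
\label{ss:area}
Give $K_X^{-d}$ a Hermitian connection of curvature $-2\pi i\,d\cdot\omega$. In the unitary trivialisation $\sigma/|\sigma|$ over $X\setminus\Sigma$, write the connection form as $-2\pi i\,d\cdot\theta$. Then $\theta$ is a primitive of $\omega$. The natural Liouville form on $X\setminus\Sigma$ is of this kind; in the K\"ahler case it is a multiple of $-d^c\log|\sigma|$. The Liouville form of $M$ may differ from it by an exact form. This affects none of the integrals below, and we denote it by $\theta$ too.

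For a map $u$ from a compact oriented surface to $X$ sending the boundary to $M$, define the \emph{relative area}
$$
k(u)=\int u^*\omega-\int_{\bd}u^*\theta .
$$
It depends only on the class of $u$ in $H_2(X,M)$. For a sphere, or a disk with boundary on an exact Lagrangian in $M$, it is the symplectic area.

\begin{lemma}
In the setting of Theorem~\ref{th:main},
\begin{equation}
\label{eq:k}
k(u)=\tfrac1d\,[u]\cdot[\Sigma]=c_1(u,\zeta)\in\Z .
\end{equation}
\end{lemma}

\begin{proof}
Make $u$ transverse to $\Sigma$. The integral of $\theta$ over a shrinking circle around an intersection point of sign $\pm1$ tends to $\mp1/d$, so Stokes' theorem gives the first equality. The section $u^*\sigma$ equals $\zeta^{-d}$ on the boundary, so its signed number of zeros is $d\cdot c_1(u,\zeta)$.
\end{proof}

From now on we assume only that $\Sigma$ is a closed oriented submanifold of codimension two which is disjoint from $M$ and satisfies \eqref{eq:k}. This covers Theorem~\ref{th:nodiv}: extend $\zeta^{-1}$ to a smooth section of $K_X^{-1}$ transverse to zero, let $\Sigma$ be its zero set, and put $d=1$.

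\subsection{Floer's equation}
Let $r\colon M\to[0,2]$ be the Liouville coordinate, equal to $2$ on $\bd M$ and to $0$ on the skeleton. Put
$$
M_1=\{r\le 1\},\qquad M_2=M .
$$
Where $r>0$ we have $\theta=r\alpha$, for a contact form $\alpha$ on $\bd M_1$. The periods of its closed Reeb orbits form a closed set $\mathrm{Spec}\subset\R$ of measure zero.

We define $X_H$ by $\omega(\cdot,X_H)=dH$, so that $X_{h(r)}$ is $h'(r)$ times the Reeb field. An \emph{orbit} is a 1-periodic orbit of $X_H$. The action of a loop $\gamma$ is
$$
A_H(\gamma)=\int_{S^1}H(t,\gamma(t))\,dt-\int_\gamma\theta .
$$
Every orbit below will either lie in $M$ or be constant. For a constant loop we set $\int_\gamma\theta=0$.

All almost complex structures are $\omega$-compatible and satisfy $\theta\circ J=dr$ on thin collars of $\bd M_1$ and $\bd M_2$ in $M$. They may depend on the point of the domain. For a Hamiltonian $G=G(s,t,x)$ we consider finite energy solutions $u$, with values in $X$, of
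\begin{equation}
\label{eq:floer}
\bd_su+J(\bd_tu-X_G)=0 .
\end{equation}
A \emph{cylinder} has domain $\R\times S^1$. A \emph{half-cylinder} has domain $[0,\infty)\times S^1$ and boundary on an exact Lagrangian $L$ in the interior of $M_1$. When $G=0$ for $s\gg0$, we add a point $\infty$ to these domains at $s=+\infty$, require $J$ to extend smoothly over it, and speak of \emph{caps} and \emph{disks} respectively.

The \emph{output} $\gamma_-$ of a solution is its limit as $s\to-\infty$, or its boundary loop. The \emph{input} $\gamma_+$ of a cylinder or half-cylinder is its limit as $s\to+\infty$. Caps and disks have no input. After adding a point at each end asymptotic to a constant orbit outside $M$, every solution defines a class in $H_2(X,M)$, and
$$
k(u)=\int u^*\omega+\int_{\gamma_-}\theta-\int_{\gamma_+}\theta\ \in\Z .
$$

We use generic transversality \cite{FHS,MS} and the following standard facts, valid when the orbits are non-degenerate; see \cite{Fl,FH,MS,PSS,Sa}.

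\smallskip\noindent
\emph{Compactness.} Let $(G,J)$ vary in a compact family, or degenerate by the insertion of a long $s$-independent neck. A sequence of solutions with bounded energy has a subsequence converging to a \emph{chain} $u_1,\dots,u_m$ of solutions, in which the input of $u_j$ is the output of $u_{j+1}$, together with finitely many non-constant holomorphic sphere and disk bubbles. The total homology class is preserved, and the convergence is locally uniform away from the points where bubbles are attached.

\smallskip\noindent
\emph{Gluing.} A chain of two regular rigid solutions is the limit of exactly one end of the corresponding one-dimensional moduli space, compatibly with orientations. Here $s$-independent cylinders are taken modulo translation.

\smallskip\noindent
\emph{Index.} The index is additive under gluing. A disk has index $n+\mu$. A cap $u$ with output $\gamma\subset M$ has index $|\gamma|+2c_1(u,\zeta)=|\gamma|+2k(u)$.

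\subsection{Symplectic cohomology and closed-open maps}
The domains $M$ and $M_1$ have the same completion, so we may compute $SH^*(M)$ in $M_1$; see \cite{Se08,Ri}. Let $H$ be a non-degenerate Hamiltonian on $M_1$ equal to $ar$ near $\bd M_1$, with $0<a\notin\mathrm{Spec}$. Its orbits generate a complex $CF^*(M_1,H)$ over $\C$, whose differential $\bd$ counts cylinders in $M_1$. A homotopy whose slope is non-increasing in $s$ defines a continuation map, again by counting cylinders in $M_1$. The direct limit of the cohomologies as $a\to\infty$ is $SH^*(M)$.

For an exact $L$ in the interior of $M_1$, the map
$$
\CO\colon SH^*(M)\to HF^*_M(\LL,\LL)\cong H^*(L;\C)
$$
is computed on each $CF^*(M_1,H)$ by evaluating half-cylinders in $M_1$ at the boundary point $(0,0)$, weighted by the holonomy of $\rho$. If the half-cylinders with input $\gamma$ have index $n$, then $\CO(\gamma)$ is $1_L$ times the weighted count of those with $u(0,0)=p$.

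The negative Liouville flow moves any exact $L\subset M$ into the interior of $M_1$ through exact Lagrangians, and hence by a Hamiltonian isotopy. Both $\CO$ and $W_L$ are invariant under such isotopies. So we may assume that $L$ lies in the interior of $M_1$.

\subsection{S-shaped Hamiltonians}
Call a function $f$, defined on the union of $X\setminus M$ and a collar of $\bd M$ in $M$, \emph{small} if $0<f<1$, if $f=\delta r$ on the collar for a constant $\delta$, and if all its orbits are constant and non-degenerate. Take any positive Morse function equal to $r$ on the collar. Its multiples by sufficiently small positive constants are small in this sense.

A Hamiltonian $H\colon S^1\times X\to\R$ is \emph{admissible}, with \emph{slope} $a\ge1$ and \emph{tail} a small function $f$, if:
\begin{itemize}
\item[(H1)] $H=ar$ near $\bd M_1$, and $H=a+f$ near the closure of $X\setminus M$;
\item[(H2)] $a\le H\le a+1$ outside $M_1$;
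\item[(H3)] all orbits are non-degenerate, and those in $M\setminus M_1$ have positive action.
\end{itemize}
Non-degeneracy implies that no orbit meets a neighbourhood of $\bd M_1\cup\bd M_2$. There is no condition near $\Sigma$.

\begin{lemma}
\label{lem:exist}
For every small $f$ and every $a\ge1$ not in $\mathrm{Spec}$, there is an admissible Hamiltonian with slope $a$ and tail $f$.
\end{lemma}

\begin{proof}
Since $0<2\delta<1\le a$, the lines $ar$ and $a+\delta r$ cross at some $r\in(1,2)$. Round off the corner of $\min(ar,\,a+\delta r)$ to get a smooth concave function $h$ on $[1,2]$. Put $H=h(r)$ on $M\setminus M_1$ and $H=a+f$ outside $M$. On $M_1$ take any non-degenerate Hamiltonian equal to $ar$ near the boundary.

Neither $a$ nor $\delta$ lies in $\mathrm{Spec}$, so the orbits in $M\setminus M_1$ occur in the rounded corner, where $h'(r)<a$. Their action is $h(r)-rh'(r)$. The tangent line to $h$ at $r$ passes above the point $(1,a)$, so this action is at least $a-h'(r)>0$. These orbits form a compact set. Hence a sufficiently small generic time-dependent perturbation near the corner achieves (H3) and preserves (H1) and (H2).
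\end{proof}

For an orbit $\gamma$ of an admissible Hamiltonian, set
$$
A_1(\gamma)=\begin{cases}0&\text{if }\gamma\subset M_1,\\ A_H(\gamma)&\text{otherwise,}\end{cases}
\qquad
A_2(\gamma)=\begin{cases}0&\text{if }\gamma\subset M_2,\\ f(\gamma)&\text{otherwise.}\end{cases}
$$
We declare both to be zero for a boundary loop in $L$, and for the absent input of a cap or a disk. An orbit outside $M$ has action $a+f(\gamma)$. Thus
\begin{equation}
\label{eq:actions}
A_1\ge0,\qquad 0\le A_2<1,\qquad A_1(\gamma)>1\ \text{ if $\gamma$ lies outside }M .
\end{equation}

For admissible $H$ and $H'$, write $H\prec H'$ if $a+1\le a'$ and $f\le f'$. By (H2), this implies $H\le H'$ outside $M_1$. Every Hamiltonian that we use in \eqref{eq:floer} has the form
\begin{equation}
\label{eq:G}
G=\chi_1(s)H+\chi_2(s)(H'-H),\qquad H\prec H',\quad \chi_1'\le 0,\quad \chi_2'\le0,
\end{equation}
up to a perturbation supported in the interior of $M_1$ and in a compact range of $s$. At each end, $G$ equals $H$, $H'$, or (near the point $\infty$) zero. From now on, a \emph{solution} is a solution of \eqref{eq:floer} for such a $G$.

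\section{Proof}
\label{sec:proof}

\subsection{The energy inequality}
No genericity is assumed in this subsection.

\begin{lemma}
\label{lem:energy}
For every solution $u$ and for $i=1,2$,
\begin{equation}
\label{eq:energy}
0\le\int_{u^{-1}(X\setminus M_i)}|\bd_su|^2\,ds\wedge dt\ \le\ k(u)+A_i(\gamma_-)-A_i(\gamma_+).
\end{equation}
\end{lemma}

\begin{proof}
On the union of $X\setminus M_i$ and a thin collar of $\bd M_i$, put
$$
K=G\quad\text{if }i=1,\qquad K=\chi_1f+\chi_2(f'-f)\quad\text{if }i=2 .
$$
In both cases $X_K=X_G$ and $\bd_sK\le0$. For an end of $u$ lying outside $M_i$, the number $A_i(\gamma_\pm)$ is the action of $\gamma_\pm$ with respect to $K$. On the collar, $K$ is $r$ times a function of $s$, so that
\begin{equation}
\label{eq:collar}
\theta(X_K)=K,\qquad dr(X_K)=0 .
\end{equation}

Choose a regular value $r_0$ of $r\circ u$ slightly below $i$, and let $S$ be the preimage of $X\setminus\{r<r_0\}$. The surface $S$ contains $u^{-1}(X\setminus M_i)$ and misses the boundary of the domain. Its boundary $\bd S$ is compact and maps to $\{r=r_0\}$. Its ends are exactly the ends of $u$ lying outside $M_i$. The complement of $S$ maps to $M$, where $\omega=d\theta$. Stokes' theorem on that complement gives
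$$
\int_Su^*\omega=k(u)-\int_{\gamma_-}\theta+\int_{\gamma_+}\theta+\int_{\bd S}u^*\theta,
$$
where the terms with $\gamma_\pm$ are present only for ends of $S$. By \eqref{eq:floer}, on $S$ we have
$$
|\bd_su|^2\,ds\wedge dt=u^*\omega-d\big(K(u)\,dt\big)+(\bd_sK)(u)\,ds\wedge dt .
$$
Integrating, and dropping the last term, we get
$$
\int_S|\bd_su|^2\,ds\wedge dt\le k(u)+A_i(\gamma_-)-A_i(\gamma_+)+\int_{\bd S}\big(u^*\theta-K(u)\,dt\big).
$$

It remains to see that the boundary integral is non-positive. By \eqref{eq:collar}, its integrand is $\theta\circ\eta$, where $\eta=du-X_K\otimes dt$. Floer's equation says that $J\circ\eta=\eta\circ j$, where $j$ is the complex structure of the domain. If $\xi$ is a positively oriented tangent vector to $\bd S$, then
$$
\theta(\eta(\xi))=-\theta(J\eta(j\xi))=-dr(\eta(j\xi))=-d(r\circ u)(j\xi)\le0,
$$
because $j\xi$ points into $S$.
\end{proof}

\begin{corollary}
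\label{cor:area}
The following hold.
\begin{itemize}
\item[(a)] Every solution has $k(u)\ge0$.
\item[(b)] For $i=1,2$, a solution with $k(u)=0$ and output in $M_i$ is contained in $M_i$.
\item[(c)] Let $u_1,\dots,u_l$ be a chain such that the output of $u_1$ lies in $M_1$ and the input of $u_l$ lies outside $M$. Then $\sum_jk(u_j)>1$.
\end{itemize}
\end{corollary}

\begin{proof}
We combine \eqref{eq:energy} with \eqref{eq:actions}.

(a) Taking $i=2$ gives $k(u)>-1$, and $k(u)$ is an integer.

(b) The right-hand side of \eqref{eq:energy} is $-A_i(\gamma_+)\le0$, so $\bd_su$ vanishes wherever $u$ is outside $M_i$. Each path $s\mapsto u(s,t)$ starts in $M_i$, and therefore never leaves it.

(c) Add up \eqref{eq:energy} for $i=1$ along the chain. The intermediate terms cancel, leaving $\sum_jk(u_j)\ge A_1(\gamma)>1$, where $\gamma$ is the input of $u_l$.
\end{proof}

\subsection{Domain-stretching}
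Fix a smooth non-increasing function $\chi$ with $\chi(s)=1$ for $s\le-1$ and $\chi(s)=0$ for $s\ge0$. Let $H\prec H'$ be admissible, and let $\gamma$ and $\gamma'$ be orbits in $M_1$ of $H$ and $H'$ respectively. Let $L$ be exact in the interior of $M_1$ and monotone in $X$. We use three moduli spaces of solutions satisfying
\begin{equation}
\label{eq:constraint}
k(u)=1,\qquad u(\infty)\in\Sigma .
\end{equation}
\begin{itemize}
\item $\cC(\gamma)$ consists of caps for $G=\chi(s)H$ with output $\gamma$. It will define $\BS$.
\item $\cP(\gamma')$ consists of pairs $(R,u)$, where $R\ge0$ and $u$ is a cap with output $\gamma'$ for $G=\chi(s-R)H+\chi(s)(H'-H)$. It will show that $\BS$ is independent of choices.
\item $\cD$ consists of pairs $(R,u)$, where $R\ge0$ and $u$ is a disk for $G=\chi(s-R)H$ with $u(0,0)=p$. It will compute $\CO(\BS)$.
\end{itemize}
Disks of area 1 have Maslov index 2, so the expected dimensions are
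$$
\dim\cC(\gamma)=|\gamma|,\qquad\dim\cP(\gamma')=|\gamma'|+1,\qquad\dim\cD=1 .
$$

For large $R$, the data $(G,J)$ for $\cP$ are glued from those of a continuation map and those of $\cC$. Likewise, the data for $\cD$ are glued from those of the closed-open map and those of $\cC$. At $R=0$, the data for $\cP$ are the ones chosen to define $\cC$ for $H'$. The data for $\cD$ at $R=0$ are $G=0$ and a domain-independent $J$. In each moduli space the energy is uniformly bounded, because $k(u)$ is fixed, $L$ is exact, and $\int\max|\bd_sG|\,ds$ is bounded independently of $R$.

\subsection{Breaking}

\begin{proposition}
\label{prop:limit}
Let a sequence in one of the three moduli spaces converge to a chain $u_1,\dots,u_m$, possibly with bubbles. Then $u_1,\dots,u_{m-1}$ and the output of $u_m$ lie in $M_1$. Moreover, one of the following holds:
\begin{itemize}
\item[(i)] there are no bubbles, and $u_m$ satisfies \eqref{eq:constraint};
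\item[(ii)] $u_m$ lies in $M_1$, and the only bubble is a sphere of Chern number $1$ attached to $u_m$ at $\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
The relative areas of all components are integers adding up to 1. They are positive for the bubbles, and non-negative for the $u_j$ by Corollary~\ref{cor:area}(a). Hence $k'=\sum_{j<m}k(u_j)$ is 0 or 1.

Suppose $k'=1$. Then $k(u_m)=0$ and there are no bubbles, so $u_m(\infty)\in\Sigma$. Thus $u_m$ is not contained in $M$, and by (b) its output lies outside $M$. The output of $u_1$ lies in $M_1$, so (c) gives $k'>1$, a contradiction.

Therefore $k'=0$. Applying (b) to $u_1,u_2,\dots,u_{m-1}$ in turn proves the first assertion. If $k(u_m)=1$, we are in case (i). If $k(u_m)=0$, then $u_m$ lies in $M_1$ by (b). In particular $u_m(\infty)\notin\Sigma$, so a sphere must have bubbled off at $\infty$. It takes up the whole unit of area, and we are in case (ii).
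\end{proof}

\subsection{No bubbles}
What remains is the usual general position argument from the construction of the PSS map.

\begin{lemma}
\label{lem:generic}
For generic data the three moduli spaces are regular, and case \textup{(ii)} does not occur for those of dimension at most $1$.
\end{lemma}

\begin{proof}
Solutions contained in $M_1$ belong to exact Floer theory, and are made regular in the usual way by perturbing the data in the interior of $M_1$.

Let $u$ satisfy \eqref{eq:constraint} and have output in $M_1$. Then $\bd_su\neq0$ at some point with $s>-2$ which maps outside $M$. Indeed, otherwise $u$ would be constant on $\{s>-2\}$, and hence everywhere by unique continuation. Outside $M$ there is no restriction on $J$. So domain-dependent perturbations of $J$ over $\{s>-2\}$ achieve regularity, including the incidence conditions. Holomorphic spheres and disks of area~1 are simple, since their area is minimal, and they leave $M$. For them a generic domain-independent $J$ suffices. In $\cP$ and $\cD$ the perturbation is made relative to the generic data already chosen at $R=0$ and $R=\infty$.

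Now consider case (ii) for a moduli space of dimension $\nu\le1$. Removing the sphere lowers the index by 2, and forgetting the incidence with $\Sigma$ raises the dimension by 2. So the chains $u_1,\dots,u_m$, which lie in $M_1$, form manifolds of dimension at most $\nu$. Spheres of Chern number~1 with one marked point, holomorphic for the value of $J$ at $\infty$, form a manifold of dimension $2n-2$ (or a family of such, over the same parameter $R$). The requirement that the marked point map to $u_m(\infty)$ has codimension $2n$. The configurations in (ii) therefore have dimension at most $\nu-2<0$, and generically do not exist. For $\cD$ at $R=0$, this just says that no such sphere passes through $p$.
\end{proof}

For generic data, then, the zero-dimensional moduli spaces are finite. By Proposition~\ref{prop:limit}, additivity of the index and gluing, the non-compact ends of the one-dimensional spaces correspond bijectively to the chains
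\begin{equation}
\label{eq:ends}
\big(\text{a rigid solution in }M_1,\ \ \text{a rigid cap satisfying \eqref{eq:constraint}}\big)
\end{equation}
of the appropriate type. The first entry is a Floer cylinder if $R$ is absent or stays bounded. It is a continuation cylinder or a half-cylinder if $R\to\infty$.

\subsection{The Borman-Sheridan class}
For an admissible $H$ and generic auxiliary data, define
$$
b_H=\sum_{\gamma\subset M_1,\ |\gamma|=0}\#\cC(\gamma)\cdot\gamma\ \in\ CF^0(M_1,H).
$$

\begin{proposition}
\label{prop:bs}
The cochain $b_H$ is closed. Its class $\BS\in SH^0(M)$ does not depend on $H$ or on the auxiliary data.
\end{proposition}

\begin{proof}
Let $|\gamma|=1$. By \eqref{eq:ends}, the signed count of the ends of $\cC(\gamma)$ is the coefficient of $\gamma$ in $\bd b_H$. So $\bd b_H=0$.

Let $H\prec H'$, each with any generic auxiliary data, and let $c$ be the continuation map from $CF^*(M_1,H)$ to $CF^*(M_1,H')$. Put $y=\sum_{|\gamma'|=-1}\#\cP(\gamma')\cdot\gamma'$. Consider the spaces $\cP(\gamma')$ with $|\gamma'|=0$. Their boundaries at $R=0$ count $b_{H'}$. By \eqref{eq:ends}, their ends with $R\to\infty$ count $c(b_H)$, and their other ends count $\bd y$. Hence $b_{H'}-c(b_H)=\pm\bd y$, and $H$ and $H'$ define the same class in $SH^0(M)$.

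Finally, let $H_0$ and $H_1$ be any admissible Hamiltonians, with tails $f_0$ and $f_1$. By Lemma~\ref{lem:exist} there is an admissible $H$ with tail $f\le\min(f_0,f_1)$. For $j=0,1$, take an admissible $H_j'$ with tail $f_j$ and large slope. Then $H_j\prec H_j'$ and $H\prec H_j'$, so both $H_0$ and $H_1$ define the same class as $H$.
\end{proof}

No Lagrangian was involved in the construction of $\BS$.

\subsection{Concluding the proof}

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:nodiv}]
Weight each element of the oriented 1-manifold $\cD$ by the holonomy of $\rho$ around the boundary of the disk. This weight is locally constant. We compare the boundary of $\cD$ with its non-compact ends.

The boundary is at $R=0$. It consists of parametrised holomorphic disks of Maslov index~2 with $u(0,0)=p$ and $u(\infty)\in\Sigma$. The automorphisms of a disk fixing one boundary point act simply transitively on its interior. So such a map is the same as a disk counted by $W_L$, together with a choice of intersection point with $\Sigma$. Its sign is the sign of the disk times the sign of the intersection. By \eqref{eq:k}, each of these disks has intersection number $d$ with $\Sigma$. The weighted count of the boundary is therefore $d\cdot W_L(\rho)$.

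A disk cannot break while $R$ is bounded. So by \eqref{eq:ends} the non-compact ends correspond to pairs $(u_1,u_2)$, where $u_2\in\cC(\gamma)$ with $|\gamma|=0$, and $u_1$ is a half-cylinder in $M_1$ with input $\gamma$ and $u_1(0,0)=p$. Whenever such a cap $u_2$ exists, every half-cylinder in $M_1$ with input $\gamma$ has index $n$. Indeed, joining it to $u_2$, which has index~2, gives a disk of area~1 and so of index $n+2$. Thus $\CO(b_H)$ is $1_L$ times the weighted count of the ends.

The two counts agree, and so $\CO(\BS)=d\cdot W_L(\rho)\cdot1_L$.
\end{proof}

\end{document}
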